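# A direct proof of the Han–Ma tableau formulas for Eulerian, second-order Eulerian and André polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Ma expressed the Eulerian, second-order Eulerian and André polynomials as sums over standard Young tableaux weighted by the $g$-index. The known proofs expand powers of a differential operator over auxiliary objects, pass from those objects to tableaux, and then specialize. We prove all the formulas at once by adding one box to a tableau. The only computation is that a Young diagram with $\ell$ rows and $n$ boxes satisfies $\sum_r(a+b\lambda_r)=a\ell+bn$.

## 1. The theorem

**Tableaux.** Let $\mathrm{SYT}(n)$ be the set of standard Young tableaux with $n$ boxes, drawn with the longest row at the bottom. If $T\in\mathrm{SYT}(n)$ has row lengths $\lambda_1\ge\dots\ge\lambda_\ell>0$, put
$$d(T)=n+1-\ell,\qquad \lambda(T)!=\lambda_1!\cdots\lambda_\ell!.$$
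Adjoin on the left of $T$ a *column* $0$, containing $1,\dots,n$ from bottom to top. It does not count towards row lengths. If the entry $v$ of $T$ is in column $i$ and row $j$, its *$g$-index* $g_T(v)$ is the number of boxes of column $i-1$ that lie in row $j$ or higher and contain an entry at most $v$. Put
$$G_T=g_T(1)g_T(2)\cdots g_T(n).$$

**Polynomials.** As in [HM], a *descent* of a word $\sigma_1\cdots\sigma_N$ is an index $i$ such that $\sigma_i>\sigma_{i+1}$ or $i=N$.

A *$k$-Stirling permutation* of order $n$ is a word with $k$ copies of each of $1,\dots,n$, in which every letter between two copies of $i$ is at least $i$. Let $C_n(x;k)$ enumerate these words by descents. The *Eulerian polynomial* is $A_n(x)=C_n(x;1)$, and the *second-order Eulerian polynomial* is $C_n(x)=C_n(x;2)$.

A *double descent* consists of three adjacent letters in decreasing order. A permutation of $\{1,\dots,n\}$ is *simsun* if, for every $m$, its subword on $\{1,\dots,m\}$ has no double descent. The *André polynomial* $S_n(x)=\sum_iS(n,i)x^i$ enumerates simsun permutations by descents. Equivalently, $S(n,i)$ counts the increasing trees on $\{0,\dots,n\}$ with $i$ leaves in which each vertex has at most two (unordered) children. Our proof covers both definitions.

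**Theorem 1** (Han and Ma [HM, Theorems 14, 17, 20, 22]). *Let $n\ge1$, and let $\mathrm{SYT}_2(n)$ consist of the tableaux in $\mathrm{SYT}(n)$ with at most two columns. Then*
$$A_n(x)=\sum_{T\in \mathrm{SYT}(n)}G_T\,x^{d(T)},\tag{1}$$
$$C_n(x)=\sum_{T\in \mathrm{SYT}(n)}G_T\,\lambda(T)!\,x^{d(T)},\tag{2}$$
$$S_n(x)=\sum_{T\in \mathrm{SYT}_2(n)}G_T\,x^{d(T)},\tag{3}$$
$$\sum_i2^{i-1}S(n,i)\,x^i=\sum_{T\in \mathrm{SYT}_2(n)}G_T\,\lambda(T)!\,x^{d(T)}.\tag{4}$$

The coefficients on the left of (4) are known to be the gamma coefficients of $A_{n+1}(x)$.

## 2. Earlier proofs, and what is new

Write $D=d/dx$, and let $c$ and $f$ be functions of $x$.

**The original proof** [HM] expands $(cD)^nf$ over inversion sequences and derives a recurrence for the coefficients. It solves that recurrence with auxiliary objects called $k$-Young tableaux. A fibre identity, proved by a four-case analysis, transfers the result to standard tableaux. The formulas then follow from a differential identity for $C_n$ and from context-free grammars for $A_n$ and $S_n$.

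**The simplest earlier approach I know** is due to Ma, Yeh and Yeh [MYY]; see also Ma, Liu, Yeh and Yeh [MLYY]. It dispenses with $k$-Young tableaux and has three stages:

1. A box sorting algorithm gives a bijection between the terms of $(cD)^nc$ and certain ordered weak set partitions.
2. A map from these partitions to standard tableaux gives an expansion of $(cD)^nc$ with coefficients $G_T$.
3. That expansion is specialized using a grammar for each family of polynomials.

Their method also applies to several families not considered here.

**What is new.** Both approaches first prove an operator identity that records the whole shape of $T$. We show that the sums in Theorem 1 satisfy a closed recurrence in the single statistic $d(T)$, the same recurrence in all cases up to two parameters (Proposition 2). Theorem 1 follows on comparing it with insertion of a largest letter.

Thus the proof needs no operator expansion, no intermediate family of objects, no map onto tableaux, and no grammar or differential identity. It starts from the definitions and uses no cited result. The insertion arguments are not an added cost, since the grammars and differential identities used previously encode the same recurrences. The contribution is the proof; formulas (1)–(4) are due to Han and Ma.

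**Credit for the ingredients.** Reading the $g$-index of the largest entry as a number of equal rows occurs, for $k$-Young tableaux, in the proof of [HM, Theorem 12]. The insertion arguments are classical; see [GS] and [CS]. The fact that affine weights have a total independent of the shape is familiar from growth rules for increasing trees [PP].

## 3. The proof

Let $a,b$ be parameters. Give each box in column $1$ the weight $1$, and each box in column $s+1\ge2$ the weight $a+bs$. Let $w(T)$ be the product of these weights:
$$w(T)=\prod_{r=1}^{\ell}\ \prod_{s=1}^{\lambda_r-1}(a+bs),\qquad\text{and put}\qquad P_n(x)=\sum_{T\in\mathrm{SYT}(n)}G_T\,w(T)\,x^{d(T)}.$$

**Proposition 2.** *We have $P_1=x$, and $P_{n+1}$ is the image of $P_n$ under the linear map*
$$x^d\ \longmapsto\ d\,x^d+\bigl(a(n+1-d)+bn\bigr)\,x^{d+1}.\tag{$*$}$$

*Proof.* The one-box tableau gives $P_1=x$. Fix $T\in\mathrm{SYT}(n)$ and regard it as having $n+1$ rows, of which $d=d(T)$ are empty. Let $m_s$ be the number of rows of length $s$. Counting empty rows, nonempty rows and boxes gives
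$$m_0=d,\qquad \sum_{s\ge1}m_s=n+1-d,\qquad \sum_{s\ge1}s\,m_s=n.\tag{5}$$

The tableaux in $\mathrm{SYT}(n+1)$ that extend $T$ are indexed by the $s\ge0$ with $m_s>0$. The extension $T_s$ is obtained by appending $n+1$ to the lowest row of length $s$.

The $g$-indices of $1,\dots,n$ do not change, because they involve only entries at most $n$. The $g$-index of $n+1$ counts all boxes of column $s$ in its own row or higher. These rows of $T$ have length at most $s$, so exactly $m_s$ of them reach column $s$. This holds for $s=0$ too, since column $0$ of $T_s$ has $n+1$ boxes. Hence
$$G_{T_s}=m_s\,G_T.\tag{6}$$

If $s=0$, then $w$ and $d$ are unchanged. If $s\ge1$, then $w$ is multiplied by $a+bs$ and $d$ increases by one. So the extensions of $T$ contribute
$$G_T\,w(T)\Bigl(m_0\,x^d+\sum_{s\ge1}m_s(a+bs)\,x^{d+1}\Bigr)$$
to $P_{n+1}$. By (5), the bracket is the right side of $(*)$. Every tableau in $\mathrm{SYT}(n+1)$ extends exactly one $T$, so summing over $T$ completes the proof. $\square$

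*Proof of Theorem 1.* We have $C_1(x;k)=S_1(x)=x$. It remains to recognize $(*)$ in each family.

**Formulas (1) and (2).** Each $k$-Stirling permutation of order $n+1$ arises exactly once by inserting a block of $k$ copies of $n+1$ into one of the $kn+1$ gaps of a $k$-Stirling permutation of order $n$. Suppose the latter has $d$ descents. Insertion into one of the $d$ gaps that follow descents preserves their number, and any other insertion adds one. The rule is therefore
$$x^d\mapsto d\,x^d+(kn+1-d)\,x^{d+1}.$$
This is $(*)$ with $(a,b)=(1,k-1)$, so $C_n(x;k)=P_n(x)$ for these parameters and every $k\ge1$. For $k=1$ we have $w(T)=1$, which gives (1). For $k=2$ we have $w(T)=\lambda(T)!$, which gives (2).

**Formula (3).** Each simsun permutation of length $n+1$ arises exactly once by inserting $n+1$ into a simsun permutation $\pi$ of length $n$ without creating a double descent. Suppose $\pi$ has $d$ descents. The forbidden gaps are the $d-1$ gaps just before a pair $\pi_i>\pi_{i+1}$. The $d$ gaps that follow descents are all allowed, because $\pi$ has no double descent, and they preserve the number of descents. Each of the remaining $n+2-2d$ gaps adds one. The rule is
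$$x^d\mapsto d\,x^d+(n+2-2d)\,x^{d+1}.$$
The tree definition gives the same rule. A tree with $d$ leaves has $d-1$ vertices with two children, so $n+1$ is attached either to one of the $d$ leaves or to one of the $n+2-2d$ vertices with one child.

This rule is $(*)$ with $(a,b)=(2,-1)$. Boxes in column $2$ then have weight $1$, and boxes in column $3$ have weight $0$. So $w(T)=1$ on $\mathrm{SYT}_2(n)$ and $w(T)=0$ otherwise, which gives (3).

**Formula (4).** A tableau $T\in\mathrm{SYT}_2(n)$ has $n-\ell=d(T)-1$ rows of length $2$. Hence $\lambda(T)!=2^{d(T)-1}$, and (4) follows from (3). $\square$

**Example.** List rows from the bottom. The four tableaux $1/2/3$, $12/3$, $13/2$ and $123$ have $G_T=1,2,2,1$ respectively. Thus
$$P_3=x+4(a+b)x^2+(a+b)(a+2b)x^3.$$
At $(a,b)=(1,0)$, $(1,1)$ and $(2,-1)$ this becomes $A_3=x+4x^2+x^3$, $C_3=x+8x^2+6x^3$ and $S_3=x+4x^2$.

## Appendix. The intermediate results of Han and Ma

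The proof of Theorem 1 is complete and uses nothing below. For completeness, we recover the other results that [HM] lists as main results, together with the fibre identity. No novelty is claimed for the operator formulas.

### The expansions of $(cD)^nf$ ([HM, Theorems 5 and 12])

Treat $c_i=D^ic$ and $f_i=D^if$ as independent indeterminates. For $1\le k\le n$ and a partition $\mu$ of $n-k$, padded with zeros to $n$ parts, put
$$M_{k,\mu}=f_k\,c_{\mu_1}\cdots c_{\mu_n}.$$

An *inversion sequence* is an integer sequence $e=(e_1,\dots,e_n)$ with $0\le e_i<i$. Its *type* is $(k,\mu)$, where $k$ is the multiplicity of $0$ in $e$, and $\mu$ lists the multiplicities of $1,\dots,n$ in decreasing order.

A *$k$-Young tableau* $Z$ of shape $(k,\mu)$ uses each of $1,\dots,n$ once. It has an increasing bottom row of length $k$ starting with $1$. Above that row is a tableau of shape $\mu$ with increasing rows and columns, and no condition links the two parts. Put $g_Z(v)=1$ for $v$ in the bottom row. Define the other $g_Z(v)$, and their product $G_Z$, as in Section 1.

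**Proposition 3.** *Summing over inversion sequences of length $n\geq 1$, and over $k$-Young tableaux of size $n$ for all $k$, we have*
$$(cD)^nf=\sum_eM_{\mathrm{type}(e)}=\sum_ZG_Z\,M_{\mathrm{shape}(Z)}.$$
*In particular, the number of inversion sequences of type $(k,\mu)$ is the sum of $G_Z$ over all $Z$ of shape $(k,\mu)$.*

*Proof.* For $n=1$, all three expressions equal $cf_1$. By the product rule, $cD\,M_{k,\mu}$ is the sum of the $n+1$ monomials obtained by raising one of $k,\mu_1,\dots,\mu_n$ by one and appending a zero part. Appending $e_{n+1}\in\{0,\dots,n\}$ to $e$ has exactly this effect.

Adding $n+1$ to $Z$ has the same effect when each extension is counted $g(n+1)$ times. Indeed, this index is $1$ if the bottom row is lengthened. If an upper row of length $s$ is lengthened, the index is $\#\{r\le n:\mu_r=s\}$, by the argument for (6). The identities follow by induction, and the last assertion follows by comparing coefficients. $\square$

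### The fibre identity ([HM, Lemma 23])

For $T\in\mathrm{SYT}(n)$, let $F(T)$ be the set of $k$-Young tableaux, for all $k$, that have the same set of entries as $T$ in every column. Then
$$\sum_{Z\in F(T)}G_Z=G_T.$$

This is clear for $n=1$. The members of $F(T_s)$ are the extensions of members of $F(T)$ that put $n+1$ in column $s+1$. Each $Z\in F(T)$ has the same column lengths as $T$, so exactly $m_s$ of its $n+1$ rows, including the bottom row and the empty rows, have length $s$. By the proof of Proposition 3, the indices $g(n+1)$ of these extensions of $Z$ add up to $m_s$. Passing from $T$ to $T_s$ therefore multiplies the left side by $m_s$, and by (6) it does the same to the right side.

### The summation formulas ([HM, Theorem 1])

The $1/k$-Eulerian polynomials are determined by $A^{(k)}_1=1$ and the recurrence [MM]
$$A^{(k)}_{n+1}=(1+knx)A^{(k)}_n+kx(1-x)DA^{(k)}_n.$$
Equivalently, the reversed polynomials $x^nA_n^{(k)}(1/x)$ obey the rule $x^d\mapsto kd\,x^d+(kn+1-kd)\,x^{d+1}$. Now
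$$xD\,\frac{x^d}{(1-x)^m}=\frac{d\,x^d+(m-d)\,x^{d+1}}{(1-x)^{m+1}}.$$
Take $m=(k+1)n+1$ and $m=n+1/k$ respectively. Induction from the immediate case $n=1$ gives
$$\Bigl(\frac{x}{(1-x)^k}D\Bigr)^n\frac1{1-x}=\frac{C_n(x;k+1)}{(1-x)^{(k+1)n+1}},\qquad (kxD)^n\frac1{(1-x)^{1/k}}=\frac{x^nA_n^{(k)}(1/x)}{(1-x)^{n+1/k}}.$$
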